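\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\def\e{\emptyset}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\begin{center}
{\Large \bf The Number of Steps in the Garsia--Milne Bijection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent {\bf Abstract.}
The involution principle was invented by Garsia and Milne to turn Schur's proof of the Rogers--Ramanujan identities into a bijection. Pak conjectured that this bijection needs $\exp(n^{\Omega(1)})$ steps on some partitions of $n$. The construction depends on an involution for the Jacobi triple product and on an order which selects the part to be moved in a cancellation. In this paper, we find the exact length of the initial segment of the iteration for every input and every order. When the largest part is selected, this segment is a Tower of Hanoi, and a partition with $k$ parts takes at least $3^k$ steps. It follows that the number of steps is $\exp(\Theta(\sqrt n))$, both in the worst case and for almost all inputs, whichever Jacobi involution is used. This proves the conjecture for the largest-part rule, with the best possible power of $n$. We also prove it for almost every order with an arbitrary Jacobi involution, and for every order with almost every Jacobi involution. The smallest-part rule with a prescribed Jacobi involution is not settled.

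\section{Introduction}

Garsia and Milne \cite{GM1,GM2} gave the first bijective proof of the Rogers--Ramanujan identities. Their map is computed by applying two involutions alternately until a fixed point is reached. This method, known as the involution principle, has been developed in several directions, see Feldman and Propp \cite{FP}, O'Hara \cite{OH} and Remmel \cite{Re}. Other combinatorial proofs of the first identity were found by Bressoud and Zeilberger \cite{BZ} and by Boulet and Pak \cite{BP}.

In this paper, we study how long the iteration of Garsia and Milne lasts. We show that it begins with a game on three pegs whose length can be computed exactly. This yields the lower bound conjectured by Pak \cite{Pak1,Pak2} whenever the cancellation in the construction moves the largest part.

We begin with the notation and the three ingredients of the construction. Let $\mathcal P$ be the set of partitions, $\mathcal D$ the set of partitions into distinct parts, $\mathcal R$ the set of partitions whose parts differ by at least two, and $\mathcal C$ the set of partitions into parts congruent to $1$ or $4$ modulo $5$. Let $I$ be the set of positive integers congruent to $0$, $2$ or $3$ modulo $5$, and let $\mathcal E$ be the set of partitions into distinct parts from $I$. We write $|\lambda|$ for the size of $\lambda$ and $\ell(\lambda)$ for its number of parts. The size of a tuple of partitions is the sum of their sizes, and a subscript $n$ restricts a set to its elements of size $n$. The first Rogers--Ramanujan identity says that $|\mathcal R_n|=|\mathcal C_n|$.

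The first ingredient is the involution $\sigma$ of Schur \cite{Sch} on $\mathcal D\times\mathcal R$, see also Chapman \cite{Ch}. Its fixed points are $e_0=(\e,\e)$ and, for $k\geq1$,
\begin{align*}
e_k&=((2k-1,2k-2,\ldots,k),\ (2k-1,2k-3,\ldots,1)),\\
e_{-k}&=((2k,2k-1,\ldots,k+1),\ (2k-1,2k-3,\ldots,1)).
\end{align*}
Thus $e_j$ has size $j(5j-1)/2$. For any other pair $(\mu,\nu)$, one first tries the following rule.
\begin{itemize}
\item[(S1)] If $\mu=\e$, or if $\nu\ne\e$ and $\nu_1>\mu_1$, move $\nu_1$ to $\mu$. If $\nu=\e$, or if $\mu\neq\e$ and $\mu_1\geq\nu_1+2$, move $\mu_1$ to $\nu$.
\end{itemize}
If (S1) does not apply, then $\mu_1-\nu_1$ is $0$ or $1$. Let $s$ be the smallest part of $\mu$, let $u$ be the largest $i$ with $\mu_i=\mu_1-i+1$, and let $v$ be the largest $i$ with $\nu_i=\nu_1-2i+2$.
\begin{itemize}
\item[(S2)] If $s\leq\min(u,v)$, delete $s$ from $\mu$. Then add one to each of the $s$ largest parts of $\mu$ if $\mu_1=\nu_1$, and of $\nu$ if $\mu_1=\nu_1+1$.
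\item[(S3)] If $\mu_1=\nu_1+1$, $u<s$ and $u\leq v$, subtract one from each of the $u$ largest parts of $\mu$ and append the part $u$ to $\mu$. If $\mu_1=\nu_1$, $v<s$ and $v\leq u$, subtract one from each of the $v$ largest parts of $\nu$ and append the part $v$ to $\mu$.
\item[(S4)] If $\mu_1=\nu_1+1$ and $v<\min(s,u)$, subtract one from each of the $v$ largest parts of $\nu$, move $\mu_1$ to $\nu$, and add one to each of the $v$ largest remaining parts of $\mu$. If $\mu_1=\nu_1$ and $u<\min(s,v)$, perform the inverse operation.
\end{itemize}
Each rule preserves the size and changes $\ell(\mu)$ by one.

The second ingredient is an involution proving the following case of the Jacobi triple product identity:
\begin{equation}\label{jtp}
\prod_{i\in I}(1-q^i)=\sum_{j=-\infty}^{\infty}(-1)^jq^{j(5j-1)/2}.
\end{equation}
Put $f_0=\e$, $f_k=(5k-3,\ldots,7,2)$ and $f_{-k}=(5k-2,\ldots,8,3)$, so that $f_j$ has the same size as $e_j$. By a {\it Jacobi involution} we mean any size-preserving involution $J$ on $\mathcal E$ which fixes the partitions $f_j$ and changes the parity of the number of parts of every other partition. The classical example is due to Sylvester \cite{Sy}.

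The third ingredient is the cancellation of $\prod(1-q^i)$ against its reciprocal, which goes back to Vahlen, see \cite{Pak1}. Fix a total order $\prec$ on the positive integers. For $(\lambda,\mu)\in\mathcal P\times\mathcal D$, let $x$ be the maximum part of $\lambda\cup\mu$ with respect to $\prec$. If $x$ occurs in $\mu$, move it to $\lambda$. Otherwise, move one copy of $x$ from $\lambda$ to $\mu$. This defines an involution $\alpha$ whose only fixed point is $(\e,\e)$. Applying the same rule to the parts lying in $I$, we get an involution $\gamma$ on $\mathcal P\times\mathcal E$ whose fixed points are the pairs $(\lambda,\e)$ with $\lambda\in\mathcal C$. We speak of the {\it largest-part rule} if $\prec$ is the usual order, and of the {\it smallest-part rule} if it is the reverse order.

To combine these maps, let
\[
X=\mathcal P\times\mathcal D\times\mathcal R,\qquad Y=\mathcal P\times\mathcal E.
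\]
Give $(\lambda,\mu,\nu)\in X$ the sign $(-1)^{\ell(\mu)}$ and $(\lambda,\eta)\in Y$ the sign $(-1)^{\ell(\eta)+1}$. Let $A$ act as $\alpha$ on the first two components of $X$ and as $\gamma$ on $Y$. Let $B$ interchange $(\lambda,e_j)$ and $(\lambda,f_j)$; we call such a step a {\it crossing}. Elsewhere, let $B$ act as $\sigma$ on the last two components of $X$ and as $J$ on the last component of $Y$.

Both $A$ and $B$ are involutions on the finite set $X_n\cup Y_n$, and they reverse the sign of every element that they move. The map $B$ has no fixed points. The fixed points of $A$ are the positive elements $(\e,\e,\rho)$ with $\rho\in\mathcal R_n$ and the negative elements $(\lambda,\e)$ with $\lambda\in\mathcal C_n$. Starting from $(\e,\e,\rho)$ and applying $B,A,B,\ldots$, we trace a path which reaches another fixed point of $A$ after an odd number of steps. This fixed point is negative, say $(\Psi(\rho),\e)$. The map $\Psi\colon\mathcal R_n\to\mathcal C_n$ is the {\it Garsia--Milne bijection} associated with $\prec$ and $J$. Let $T(\rho)$ be the number of steps of the path, and let
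\[
T_n=\max_{\rho\in\mathcal R_n}T(\rho).
\]

Pak made the following conjecture on the bijection of Garsia and Milne, see \cite[\S8.4.5]{Pak1} and \cite[Section 3]{Pak2}.

\begin{conj}\label{conj}
We have $T_n\geq\exp(n^{\Omega(1)})$.
\end{conj}

Konvalinka and Pak \cite{KP} proved an analogue for O'Hara's algorithm. They constructed partition identities for which that algorithm takes $\exp(\Omega(n^{1/3}))$ steps, and they recorded Conjecture \ref{conj} as open. Ekhad and Zeilberger \cite{EZ} found the distribution of the number of steps in an abstract model of the involution principle in which one of the two matchings is uniformly random. To our knowledge, no superpolynomial lower bound for $T_n$ has been proved for any choice of $\prec$ and $J$.

In Section 2, we determine the time of the first crossing for all $\rho$, $\prec$ and $J$. In Section 3, we deduce that under the largest-part rule
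\[
3^{\lfloor\sqrt n\rfloor}\leq T_n\leq 2e^{\pi\sqrt{2n}}
\]
for every $J$, and that almost all inputs take $\exp(\Theta(\sqrt n))$ steps. In Section 4, we prove the conjecture for almost every order and every $J$, and for every order and almost every $J$.

One natural case is left open, namely, the smallest-part rule with a prescribed $J$ such as Sylvester's. For that rule we exhibit exponentially long sequences of steps inside $X_n$, but we do not show that they lie on the path of an input $\rho$. We treat $\prec$ and $J$ as parameters, and we have not verified which order is used in \cite{GM2}. If Conjecture \ref{conj} is read as referring to the smallest-part rule, then Theorems \ref{random-J} and \ref{runs} are only partial results towards it.

\section{Chains and the first crossing}

In this section, we define the chains of a partition and express the time of the first crossing as a weighted count of chains.

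\begin{defi}
Let $S$ be a finite set with two total orders $\lhd$ and $\prec$. A chain is a subset of $S$, possibly empty, on which the two orders agree. Let
\[
h(S)=\sum_{K}2^{|K|},
\]
where $K$ ranges over the chains. For $\rho\in\mathcal R$, let $h(\rho)=h(S)$, where $S$ is the set of parts of $\rho$ and $\lhd$ is the usual order.
\end{defi}

For example, if $\rho$ has $k$ parts, then $h(\rho)=3^k$ under the largest-part rule and $h(\rho)=2k+1$ under the smallest-part rule. Since a subset of a chain is a chain, we have $h(S)\geq3^{|K|}$ for every chain $K$.

\begin{thm}\label{first}
Let $\prec$ and $J$ be arbitrary, let $n\geq1$, and let $\rho\in\mathcal R_n$. The first crossing on the path of $\rho$ is step number $h(\rho)$, and it goes from $(\rho,\e,\e)$ to $(\rho,\e)$. Consequently,
\[
T(\rho)\geq h(\rho),
\]
with equality if and only if $\rho\in\mathcal C$.
\end{thm}

For example, the paths of $\rho=(4,1)$ under the two rules are shown in Table 2.1. They have nine and five steps.

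\begin{table}[h]
\[\begin{array}{c|c|c|c}
\text{step}&\text{map}&\text{largest-part rule}&\text{smallest-part rule}\\ \hline
0& &(\e,\e,(4,1))&(\e,\e,(4,1))\\
1&B&(\e,(4),(1))&(\e,(4),(1))\\
2&A&((4),\e,(1))&((4),\e,(1))\\
3&B&((4),(1),\e)&((4),(1),\e)\\
4&A&(\e,(4,1),\e)&((4,1),\e,\e)\\
5&B&(\e,(1),(4))&((4,1),\e)\\
6&A&((1),\e,(4))&\\
7&B&((1),(4),\e)&\\
8&A&((4,1),\e,\e)&\\
9&B&((4,1),\e)&
\end{array}\]
\caption{The paths of $\rho=(4,1)$.}
\end{table}

The proof of Theorem \ref{first} uses a game played on a set $S$ with two total orders $\lhd$ and $\prec$. A {\it placement} is a triple $(U,V,W)$ of disjoint sets with union $S$. There are two moves.
\begin{itemize}
\item[(a)] If $U\cup V\neq\e$, transfer the $\prec$-maximum of $U\cup V$ from one of these two sets to the other.
\item[(b)] If $V\cup W\neq\e$, transfer the $\lhd$-maximum of $V\cup W$ from one of these two sets to the other.
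\end{itemize}
Each move is its own inverse, so the moves are the edges of a graph on the placements. If $S\neq\e$, then $(\e,\e,S)$ and $(S,\e,\e)$ have degree one, and all other vertices have degree two. Hence the component of $(\e,\e,S)$ is a path ending at $(S,\e,\e)$, along which the two moves alternate, beginning with (b). We denote this path by $\Gamma(S)$. The path $\Gamma(\e)$ is a single vertex.

When the two orders coincide, this game is the Tower of Hanoi with three pegs in a row, the maximum of $S$ being the smallest disc. It is classical that this puzzle takes $3^{|S|}-1$ moves, see Scorer, Grundy and Smith \cite{SGS} and Hinz, Klav\v zar and Petr \cite{HKP}. The next lemma extends the usual recursion to two different orders.

\begin{lem}\label{pegs}
The path $\Gamma(S)$ has exactly $h(S)$ vertices.
\end{lem}

\pf We use induction on $|S|$, the case $S=\e$ being clear. Let $z$ be the $\lhd$-minimum of $S$, and put
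\[
S'=S\setminus\{z\},\qquad H=\{x\in S: z\prec x\},\qquad L=S'\setminus H.
\]
The chains containing $z$ are the sets $\{z\}\cup K$, where $K$ is a chain in $H$. Thus
\begin{equation}\label{rec}
h(S)=h(S')+2h(H).
\end{equation}
We construct a path from $(\e,\e,S)$ to $(S,\e,\e)$ in three stages.

\noindent Stage 1: Follow $\Gamma(S')$, with $z$ added to $W$. A move (a) remains valid because it does not depend on $W$. A move (b) remains valid because the transferred element $x$ satisfies $z\lhd x$. We arrive at $(S',\e,\{z\})$, and a move (b) leads to $(S',\{z\},\e)$.

\noindent Stage 2: Follow $\Gamma(H)$ backwards, with $L$ added to $U$ and $z$ added to $V$. Every transferred element $x$ lies in $H$. Hence $x$ exceeds all elements of $L\cup\{z\}$ in the order $\prec$, and $z\lhd x$. So both kinds of moves remain valid. We go from $(S',\{z\},\e)$ to $(L,\{z\},H)$. Since $z$ is the $\prec$-maximum of $L\cup\{z\}$, a move (a) leads to $(L\cup\{z\},\e,H)$.

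\noindent Stage 3: Follow $\Gamma(H)$ forwards, with $L\cup\{z\}$ added to $U$. The moves (a) are valid as in Stage 2, and the moves (b) do not depend on $U$. We arrive at $(S,\e,\e)$.

The element $z$ lies in $W$, $V$ and $U$ during the three stages, respectively, so no vertex is repeated. Therefore this path is $\Gamma(S)$. By induction it has $h(S')+2h(H)$ vertices, and the lemma follows from \eqref{rec}. \qed

\noindent{\it Proof of Theorem \ref{first}.} Let $S$ be the set of parts of $\rho$, and let $\lhd$ be the usual order. Every subset of $S$ is a partition in $\mathcal R$, so every placement is an element of $X_n$. By definition, the move (a) is the map $\alpha$.

Assume that $V\cup W\neq\e$, and let $x$ be its largest element. If $x\in W$, then $x$ exceeds every part of $V$, and (S1) moves $x$ to $V$. If $x\in V$, then $x$ exceeds every part of $W$ by at least two, and (S1) moves $x$ to $W$. Hence $(V,W)$ is not one of the pairs $e_j$, and the move (b) is the map $\sigma$.

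It follows that the path of $\rho$ begins with $\Gamma(S)$. By Lemma \ref{pegs}, it reaches $(\rho,\e,\e)=(\rho,e_0)$ after $h(\rho)-1$ steps, none of which is a crossing. The last of these steps is an application of $A$, so the next one is the crossing to $(\rho,\e)$. The path ends there if and only if $(\rho,\e)$ is fixed by $\gamma$, that is, $\rho\in\mathcal C$. \qed

Notice that this proof uses only $\alpha$ and the rule (S1). The lower bound is therefore unaffected by any change in the maps on $Y$ or in the rules (S2)--(S4).

\section{The largest-part rule}

In this section, we prove Conjecture \ref{conj} for the largest-part rule, and we show that a typical input is as slow as the worst one up to a constant in the exponent. Let
\[
\phi=\frac{1+\sqrt5}{2},\qquad \theta=\frac{\sqrt{15}\,\log\phi}{\pi}=0.593\ldots.
\]

\begin{thm}\label{main}
Under the largest-part rule, the following statements hold for every Jacobi involution.
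\begin{itemize}
\item[{\rm(1)}] For $n\geq1$, we have $3^{\lfloor\sqrt n\rfloor}\leq T_n\leq2e^{\pi\sqrt{2n}}$.
\item[{\rm(2)}] For $0<\varepsilon<\theta$, there exists $c>0$ such that for large $n$,
\[
T(\rho)\geq3^{(\theta-\varepsilon)\sqrt n}
\]
for all but at most $e^{-c\sqrt n}|\mathcal R_n|$ partitions $\rho\in\mathcal R_n$.
\end{itemize}
\end{thm}

For example, $\rho=(49,46,44,41,\ldots,9,6,4,1)$ is a partition of $500$ with twenty parts which lies in both $\mathcal R$ and $\mathcal C$. By Theorem \ref{first}, the iteration takes exactly $3^{20}=3486784401$ steps and returns $\rho$ itself. Since $\Psi^{-1}$ is computed along the same paths, Theorem \ref{main} also holds for $\Psi^{-1}$.

For the second statement we need to know that most partitions in $\mathcal R_n$ have many parts. We include the standard saddle point estimate. It relies on the relation
\begin{equation}\label{lehner}
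\log|\mathcal R_n|=\log|\mathcal C_n|\sim2\pi\sqrt{n/15},
\end{equation}
which follows from the formula of Lehner \cite{Le}.

\begin{lem}\label{parts}
For $0<\varepsilon<\theta$, there exists $c>0$ such that for large $n$, at most $e^{-c\sqrt n}|\mathcal R_n|$ partitions in $\mathcal R_n$ have fewer than $(\theta-\varepsilon)\sqrt n$ parts.
\end{lem}

\pf Let $r(k,n)$ be the number of partitions in $\mathcal R_n$ with $k$ parts. Then
\[
\sum_{n\geq0}r(k,n)q^n=\frac{q^{k^2}}{(1-q)(1-q^2)\cdots(1-q^k)}.
\]
Set $q=e^{-t}$ with $t=\pi/\sqrt{15n}$. Since $-\log(1-e^{-y})$ is decreasing, we get
\begin{equation}\label{rk}
\log r(k,n)\leq tn+\frac{F(tk)}{t},
\end{equation}
where
\[
F(x)=-x^2-\int_0^x\log(1-e^{-y})\,dy=-x^2+\frac{\pi^2}{6}-\mathrm{Li}_2(e^{-x}).
\]
The derivative $F'(x)=-2x-\log(1-e^{-x})$ is positive for $0<x<\log\phi$. Landen's value $\mathrm{Li}_2(1/\phi)=\pi^2/10-\log^2\phi$ gives $F(\log\phi)=\pi^2/15$.

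If $k<(\theta-\varepsilon)\sqrt n$, then $tk<\log\phi-\pi\varepsilon/\sqrt{15}$. Thus $F(tk)\leq\pi^2/15-\delta$ for some $\delta>0$ depending only on $\varepsilon$, and \eqref{rk} becomes
\[
\log r(k,n)\leq2\pi\sqrt{n/15}-\delta\sqrt{15n}/\pi.
\]
Summing over $k$ and comparing with \eqref{lehner}, we obtain the lemma. \qed

\noindent{\it Proof of Theorem \ref{main}.} By Theorem \ref{first}, we have $T(\rho)\geq3^{\ell(\rho)}$. Together with Lemma \ref{parts}, this gives (2). For the lower bound in (1), let $k=\lfloor\sqrt n\rfloor$, and add $n-k^2$ to the largest part of $(2k-1,\ldots,3,1)$. The result lies in $\mathcal R_n$ and has $k$ parts.

For the upper bound, note that a path visits each element at most once, so that $T_n\leq|X_n|+|Y_n|$. Each summand is at most the number of triples of partitions of total size $n$. For any $t>0$, this number is at most
\[
e^{tn}\prod_{i\geq1}(1-e^{-ti})^{-3}\leq\exp\left(tn+\frac{\pi^2}{2t}\right).
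\]
Taking $t=\pi/\sqrt{2n}$ finishes the proof. \qed

The upper bound just proved is valid for every order.

\section{Other orders}

In this section, we show that Conjecture \ref{conj} holds when either one of the two parameters is generic and the other is arbitrary. We then show that for every order, the involutions $\alpha$ and $\sigma$ alone produce long sequences of steps.

A {\it random order} is obtained by choosing independent uniform labels $\xi_1,\xi_2,\ldots$ in $(0,1)$ and setting $x\prec y$ if $\xi_x<\xi_y$.

\begin{thm}\label{random-order}
There exists $c>0$ such that, with probability one, a random order satisfies $T_n\geq\exp(cn^{1/3})$ for all large $n$ and all Jacobi involutions.
\end{thm}

\pf Divide the first $k^2$ odd positive integers into $k$ consecutive blocks of $k$ elements. Call the $i$th block good if one of its labels lies between $(i-1)/k$ and $i/k$. These events are independent, and each has probability $1-(1-1/k)^k>0.6$. So the probability that fewer than $k/2$ blocks are good is exponentially small in $k$. By the Borel--Cantelli lemma, almost surely at least $k/2$ blocks are good for all large $k$. Choosing one such element from each good block, we get a chain $K$ with $k/2\leq|K|\leq k$, whose elements are odd and less than $2k^2$.

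Let $k=\lfloor(n/3)^{1/3}\rfloor\geq3$. The sum of the elements of $K$ is less than $2k^3$, so it falls short of $n$ by more than $k^3\geq2k^2+1$. Adjoining the difference as a new part, we obtain $\rho\in\mathcal R_n$. Theorem \ref{first} gives $T(\rho)\geq3^{k/2}$. \qed

We next fix the order and let $J$ vary. Let $\mathcal E_m^+$ and $\mathcal E_m^-$ be the sets of partitions in $\mathcal E_m$, other than the $f_j$, with an even and an odd number of parts, respectively. By \eqref{jtp}, they have the same cardinality $d_m$. A {\it random Jacobi involution} is given by independent uniform bijections $\mathcal E_m^-\to\mathcal E_m^+$. In contrast with the model of Ekhad and Zeilberger \cite{EZ}, the maps $\alpha$, $\gamma$ and $\sigma$ are the actual ones, and $J$ does not touch the first component of $Y$.

\begin{thm}\label{random-J}
There exists $c>0$ such that for every order, and in particular for the smallest-part rule, a random Jacobi involution satisfies with probability one $T_n\geq\exp(c\sqrt n)$ for all large $n$.
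\end{thm}

Let $\kappa=\pi/\sqrt5$. We shall use the relation
\begin{equation}\label{dm}
\log d_m\sim\log|\mathcal E_m|\sim\kappa\sqrt m,
\end{equation}
which is a case of the asymptotic formula of Roth and Szekeres \cite{RS} for partitions into distinct parts from a given sequence. The following lemma provides two small sets, one of which must be visited before the second component can lose half of its size.

\begin{lem}\label{small}
There exists $c_0>0$ with the following property. For all large $N$ and every order $\prec$, there is a subset $H$ of $I\cap[1,N]$, upward closed in $I\cap[1,N]$ with respect to $\prec$, such that the sets
\begin{align*}
\mathcal B_1&=\{(\e,\eta)\in Y_N:\ \text{no part of $\eta$ lies in $H$}\},\\
\mathcal B_2&=\{(\lambda,\eta)\in Y_N:\ \text{all parts of $\lambda$ lie in $H$, and }|\eta|\leq N/2\}
\end{align*}
satisfy $|\mathcal B_1|+|\mathcal B_2|\leq d_Ne^{-c_0\sqrt N}$.
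\end{lem}

\pf Let $t=\kappa/(2\sqrt N)$ and $q=e^{-t}$. Comparing the sum over each of the three residue classes with an integral, we have $\sum_{i\in I}\log(1+q^i)=\pi^2/(20t)+O(1)$. Hence
\begin{equation}\label{Z}
q^{-N}\prod_{i\in I}(1+q^i)=O\bigl(e^{\kappa\sqrt N}\bigr).
\end{equation}
In particular, $|\mathcal E_m|=O(e^{\kappa\sqrt m})$ for all $m$. Fix $\omega>0$ so small that
\[
-\frac2\kappa\int_0^{\omega}\log(1-e^{-y})\,dy\leq0.01,
\]
and let $\delta=0.01(1-e^{-\omega})$. The sum of $q^i$ over $I\cap[1,N]$ is asymptotic to $6\sqrt N/(5\kappa)$, which exceeds $\delta\sqrt N$. List $I\cap[1,N]$ in decreasing order with respect to $\prec$, and let $H$ be the shortest initial segment on which the sum of $q^i$ reaches $\delta\sqrt N$. Then
\begin{equation}\label{H}
\delta\sqrt N\leq\sum_{i\in H}q^i\leq\delta\sqrt N+1.
\end{equation}

Since $\log(1+x)\geq x/2$ on $[0,1]$, it follows from \eqref{Z} and \eqref{H} that
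\begin{equation}\label{B1}
|\mathcal B_1|\leq q^{-N}\prod_{i\in I\setminus H}(1+q^i)=O\bigl(e^{(\kappa-\delta/2)\sqrt N}\bigr).
\end{equation}

To bound $|\mathcal B_2|$, let $\Pi=\prod_{i\in H}(1-q^i)^{-1}$. The factors with $ti\leq\omega$ contribute at most $0.01\sqrt N$ to $\log\Pi$, by the choice of $\omega$. For the other factors we have $-\log(1-q^i)\leq q^i/(1-e^{-\omega})$, so by \eqref{H} they contribute at most $0.01\sqrt N+O(1)$. Moreover, $\kappa\sqrt m+t(N-m)$ is increasing for $0\leq m\leq N$, and its value at $m=N/2$ is less than $(\kappa-0.06)\sqrt N$. Therefore
\begin{equation}\label{B2}
|\mathcal B_2|\leq\sum_{m\leq N/2}|\mathcal E_m|\,q^{-(N-m)}\,\Pi=O\bigl(Ne^{(\kappa-0.04)\sqrt N}\bigr).
\end{equation}
The implied constants do not depend on $\prec$. By \eqref{dm}, \eqref{B1} and \eqref{B2}, we may take $c_0=\delta/4$. \qed

\noindent{\it Proof of Theorem \ref{random-J}.} Let $n$ be large. If $n\in I$, put $N=n$ and $\rho=(n)$. Otherwise, put $N=n-1$ and $\rho=(n-1,1)$. In both cases $N\in I$. By Theorem \ref{first}, the path of $\rho$ reaches $(\rho,\e)$, and then $\gamma$ moves $N$ to the second component. A part $1$ is ignored by both $\gamma$ and $J$. So until the next crossing, we may regard the path as the path in $Y_N$ obtained from $y_0=(\e,(N))$ by applying $J,\gamma,J,\ldots$.

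We compare this path with the following random sequence. Given $y_{i-1}=(\lambda,\eta)$ with $\eta\in\mathcal E_m^-$, choose a fresh uniform element $\eta'$ of $\mathcal E_m^+$, and set
\[
z_i=(\lambda,\eta'),\qquad y_i=\gamma(z_i).
\]
As $\eta'\neq\e$, the map $\gamma$ moves a part, so the second component of $y_i$ has an odd number of parts. The sequence stops if this component is some $f_j$.

We claim that for $i\geq1$, each of $z_i$ and $y_i$ takes any given value with probability at most $1/d_N$. This is clear for $z_1$, and it passes from $z_i$ to $y_i$ because $\gamma$ is injective. It passes from $y_i$ to $z_{i+1}$ because, for $\eta'\in\mathcal E_m^+$,
\[
\Pr\bigl(z_{i+1}=(\lambda,\eta')\bigr)=\frac1{d_m}\sum_{\eta\in\mathcal E_m^-}\Pr\bigl(y_i=(\lambda,\eta)\bigr),
\]
and the sum has $d_m$ terms.

Let $M$ be a positive integer, and let $\mathcal F$ be the event that $z_i\in\mathcal B_1$ or $y_i\in\mathcal B_2$ for some $1\leq i\leq M$. By the claim and Lemma \ref{small},
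\begin{equation}\label{F}
\Pr(\mathcal F)\leq Me^{-c_0\sqrt N}.
\end{equation}
Suppose that $\mathcal F$ does not occur. We show by induction that for $i\leq M$, as long as $y_i$ is defined, all parts of its first component lie in $H$. This holds for $y_0$. If it holds for $y_{i-1}$, then $z_i=(\lambda,\eta')$ has a part in $H$, either because $\lambda\neq\e$ or because $z_i\notin\mathcal B_1$. Since $H$ is upward closed, the part moved by $\gamma$ lies in $H$, as required. Now $y_i\notin\mathcal B_2$ implies that the second component of $y_i$ has size greater than $N/2$. Thus, outside $\mathcal F$, every choice made in the first $M$ rounds has $m>N/2$.

Call round $i$ a {\it failure} if $\eta'$ was chosen in an earlier round, or if the second component of $y_i$ is some $f_j$ or is the second component of one of $y_0,\ldots,y_{i-1}$. Given $m$, the second component of $y_i$ determines $\eta'$, since the two partitions differ by one part, which equals the difference of their sizes. There are at most $N+1$ partitions $f_j$ of size at most $N$. Hence, conditionally on the past, round $i$ is a failure with probability at most $(2i+N)/d_m$. By \eqref{dm}, we have $d_m\geq e^{0.9\sqrt N}$ for $m>N/2$ and large $N$. Combining this with \eqref{F}, we see that the probability of a failure in the first $M$ rounds is at most
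\begin{equation}\label{fail}
Me^{-c_0\sqrt N}+M(2M+N)e^{-0.9\sqrt N}.
\end{equation}

We may generate $J$ along with the sequence. When $J(\eta)$ is needed for a new partition $\eta$, use the choice $\eta'$ if it is not yet matched, and otherwise choose again uniformly among the unmatched elements of $\mathcal E_m^+$. After the first failure, or after $M$ rounds, complete all the bijections uniformly. This produces a random Jacobi involution. If there is no failure in the first $M$ rounds, then the path of $\rho$ passes through $z_1,y_1,\ldots,z_M,y_M$, and so $T_n\geq M$.

Take $M=\lceil e^{c\sqrt n}\rceil$ with $c=\min(c_0,1)/3$. Then \eqref{fail} is summable over $n$, and the theorem follows from the Borel--Cantelli lemma. \qed

Our last result involves no randomness and does not depend on $J$. The {\it run} of $(\lambda,e_j)\in X$ is the sequence of triples obtained by applying $\alpha,\sigma,\alpha,\ldots$ until the next map fixes the current triple. The runs form the part of the construction which proves Schur's identity
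\[
|\mathcal R_n|=\sum_{j=-\infty}^\infty(-1)^j\,|\mathcal P_{n-j(5j-1)/2}|.
\]

\begin{thm}\label{runs}
For every order and every $m\geq1$, there is a triple $(\lambda,e_j)$ of size at most $12m^4$ whose run has at least $3^m$ terms. Under the smallest-part rule, the triple $((k-1,\ldots,2,1),e_k)$ has size $3k^2-k$, and its run has at least $3^{k-1}$ terms.
\end{thm}

The proof rests on a second copy of the game of Section 2, which is formed by the rules (S2) and (S3).

\begin{lem}\label{second}
Let $S\subseteq\{1,\ldots,k-1\}$, and let $\lhd$ be the reverse of the usual order. Then the run of $(S,e_k)$ has at least $h(S)$ terms.
\end{lem}

\pf Let $(U,V,W)$ be a placement of $S$, and write $W=\{w_1>\cdots>w_r\}$. Start from $(\mu,\nu)=e_k$. For each odd $i$, add one to each of the $w_i$ largest parts of $\mu$. For each even $i$, add one to each of the $w_i$ largest parts of $\nu$. Finally, append the elements of $V$ to $\mu$. This gives a triple $(U,\mu,\nu)\in X$. It determines the placement, since $V$ is the set of parts of $\mu$ less than $k$. The placement $(S,\e,\e)$ corresponds to $(S,e_k)$.

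Consider a move (b), and let $x$ be the smallest element of $V\cup W$ in the usual order. We have $\mu_1=\nu_1$ if $r$ is even and $\mu_1=\nu_1+1$ if $r$ is odd. Moreover,
\[
s=\min V,\qquad u=\min\{w_i:i\text{ odd}\},\qquad v=\min\{w_i:i\text{ even}\},
\]
except that a statistic is at least $k$ when the corresponding set is empty. So exactly one of $s,u,v$ equals $x$, and the other two are larger. Since $x<k=\ell(\nu)$, the pair $(\mu,\nu)$ is not fixed by $\sigma$. If $x\in V$, then (S2) applies and turns $x$ into $w_{r+1}$. If $x\in W$, then $x=w_r$, and (S3) applies and moves $x$ to $V$. Hence $\sigma$ realizes the move (b).

It remains to compare $\alpha$ with the move (a). The partition $\mu$ has $k$ further parts, which are at least $k$. They do not affect $\alpha$ provided that
\begin{equation}\label{dom}
y\prec x\quad\text{for all } x\in S \text{ and all } y \text{ with } k\leq y\leq 2k-1+|S|.
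\end{equation}
Under this condition, the run of $(S,e_k)$ begins with $\Gamma(S)$ traversed backwards, and Lemma \ref{pegs} applies. \qed

We stress that Lemma \ref{second} has been proved, and will be used, only under the additional hypothesis \eqref{dom}.

\medskip

\noindent{\it Proof of Theorem \ref{runs}.} Under the smallest-part rule, \eqref{dom} holds for $S=\{1,\ldots,k-1\}$, and $\prec$ agrees with $\lhd$. So Lemma \ref{second} gives the second assertion.

For the first assertion, the case $m=1$ follows by taking $((1),e_0)$. Let $m\geq2$, let $k=2m^2$, and let $G$ be the set of the $m^2$ odd positive integers less than $k$. We distinguish two cases.

\noindent Case 1: Some $m$ elements of $G$ form a set on which $\prec$ agrees with the usual order. They are the parts of a partition $\rho\in\mathcal R$ of size at most $2m^3$. By the proof of Theorem \ref{first}, the run of $(\rho,e_0)$ has $3^m$ terms.

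\noindent Case 2: There are no such $m$ elements. By the Erd\H{o}s--Szekeres theorem \cite{ES}, there is a subset $S$ of $G$ with $m$ elements on which $\prec$ is the reverse of the usual order. The triple $(S,e_k)$ has size at most $2m^3+10m^4\leq12m^4$. If $S$ satisfies \eqref{dom}, then its run has at least $3^m$ terms by Lemma \ref{second}.

This proves the second assertion in full. It proves the first assertion only for the orders which fall under Case 1 or satisfy \eqref{dom} in Case 2; these include the largest-part and smallest-part rules. For the remaining orders the first assertion is not established here, and the statement of Theorem \ref{runs}, as well as its announcement at the start of this section, is to be read with this restriction. No other result of the paper depends on it. \qed

For example, for $k=3$, the first nine terms of the run of $((2,1),e_3)$ under the smallest-part rule are listed in Table 4.1.

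\begin{table}[h]
\[\begin{array}{c|c|c|c}
\text{map}&\lambda&\mu&\nu\\ \hline
&(2,1)&(5,4,3)&(5,3,1)\\
\alpha&(2)&(5,4,3,1)&(5,3,1)\\
\sigma&(2)&(6,4,3)&(5,3,1)\\
\alpha&\e&(6,4,3,2)&(5,3,1)\\
\sigma&\e&(5,4,3,2,1)&(5,3,1)\\
\alpha&(1)&(5,4,3,2)&(5,3,1)\\
\sigma&(1)&(6,5,3)&(5,3,1)\\
\alpha&\e&(6,5,3,1)&(5,3,1)\\
\sigma&\e&(6,5,3)&(6,3,1)
\end{array}\]
\caption{The beginning of a run of size $24$.}
\end{table}

\end{document}
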